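\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmn}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\Qbar{\overline{\mathbb{Q}}}
\def\cE{\mathcal{E}}
\def\cW{\mathcal{W}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\fl{\mathfrak{l}}
\def\fq{\mathfrak{q}}
\def\fa{\mathfrak{a}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\AI}{AI}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\cyc}{cyc}

\title{Classical $p$-adic families on $\GL_N$ without self-duality}
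\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A folklore expectation says that every family on the eigenvariety of $\GL_N/\Q$ with Zariski-dense classical cuspidal points is a $p$-adic Langlands transfer from a group with discrete series. We show that this is false. For every prime $p$ and every $N$ divisible by $4$ we construct such a family, of dimension $N/4+1$, in which no classical point is a transfer from a group with discrete series or becomes essentially self-dual over a finite extension. For $N=6$ we give counterexamples whose Galois representations are irreducible on every open subgroup.
\end{abstract}
\maketitle

\section{Introduction}
Eigenvarieties are now available for very general reductive groups (cf.\ \cite{Urban} and \cite{Hansen}), but their relation to classical automorphic forms depends strongly on the group. When the real points have discrete series, a non-critical cuspidal eigensystem moves in a family of full dimension in which classical points are dense. For $\GL_N/\Q$ with $N\geq 3$ this cannot happen, because the weights of cusp forms are pure and so lie in a proper subspace of weight space. One is led to ask which subspaces of the eigenvariety are \emph{classical families}, i.e.\ contain a Zariski-dense set of classical cuspidal points. The twists of a single cusp form give a trivial example. Where do the others come from?

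The expected answer is recorded by Barrera Salazar, Graham and Williams in \cite[\S\S 1.1--1.3]{BGW}. Call a group \emph{of type} (I) if its real points have discrete series modulo the centre. The expectation is that every non-trivial classical family is a $p$-adic Langlands transfer of a family for a group of type (I), and that on $\GL_N$ every such family arises from some form of self-duality.

In this paper we disprove this expectation. The point of the construction is that a functorial product of two representations can be deformed by moving only one of the factors. The other factor may be rigid and need not have any duality. If the weights of the moving factor are far apart, the product is still cohomological, and these products interpolate to a closed subspace of the eigenvariety. We then have to exclude that the family comes from a group of type (I) in some unforeseen way. Neither functoriality nor the existence of Galois representations is known for all such groups, so we prove a criterion that involves only Satake parameters.

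The expectation goes back to conjectures of Ash, Pollack and Stevens for $\GL_3/\Q$ (see \cite{APS}) and of Calegari and Mazur for $\GL_2$ over imaginary quadratic fields (see \cite{CM}). Both papers prove rigidity in examples. In the other direction, classical families on $\GL_N$ have been constructed in \cite{Xiang}, \cite{BDGJW} and \cite{BGW}, and all of these are essentially self-dual. The closest precedent for our first construction is that of families with complex multiplication, which already appear as an exceptional case in \cite{CM}. They are transfers from tori and so agree with the expectation. We know of no earlier counterexample.

\subsection{Overview of the results}
Let $\cE$ be the eigenvariety of $\GL_N/\Q$ of some tame level. A point $x$ of $\cE$ has a Hecke polynomial $P_\ell(x,T)$ at almost every prime $\ell$. We say that $x$ \emph{comes from a group of type} (I) if these polynomials are obtained, through a representation of the $L$-group, from Satake parameters of a group of type (I) that are defined over a number field (see Definition \ref{typeI}). A family which interpolates classical functoriality from a group of type (I) has a Zariski-dense set of classical points with this property.

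We call $x$ \emph{potentially self-dual} if there is a number field $M$ such that, for almost all $\ell$ that split completely in $M$, the roots of $P_\ell(x,T)$ are permuted by a map $\beta\mapsto\mu_\ell/\beta$. This holds if $x$ belongs to an essentially self-dual cusp form, and also if it has a Galois representation that is essentially self-dual on an open subgroup. Our main result is the following.

\begin{thmn}[Theorem \ref{main}]
Let $p$ be any prime and $N$ a positive multiple of $4$. For a suitable tame level, $\cE$ contains an ordinary classical family of dimension $N/4+1$ in which no classical point comes from a group of type \textup{(I)} or is potentially self-dual.
\end{thmn}

One of these dimensions is accounted for by twisting. For $N=4$ the Galois representations in the family are $\Ind_{L}^{\Q}(V_pA\otimes\chi)$, where $A$ is a fixed, sufficiently general elliptic curve over an imaginary quadratic field $L$ and the character $\chi$ varies. The expectation fails for primitive representations as well.

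\begin{thmn}[Theorem \ref{six}]
Let $p$ be odd and let $\pi$ be a regular algebraic cuspidal representation of $\GL_3/\Q$ which is unramified and ordinary at $p$ and not essentially self-dual. The tensor products of $\pi$ with a Hida family without complex multiplication form a non-trivial classical family for $\GL_6$, in which no classical point comes from a group of type \textup{(I)} or is potentially self-dual.
\end{thmn}

Non-self-dual representations $\pi$ were found in \cite{AGG}, and ordinary examples are the subject of \cite{APS}. We also show that for every even $N\geq4$ there is a classical family of the largest possible dimension, $N/2+1$, with no essentially self-dual classical point (Proposition \ref{maximal}).

Our methods say nothing about odd $N$, and they leave the original conjectures of \cite{APS} and \cite{CM} open. In all our examples the moving factor does belong to a group of type (I). It remains possible that every classical family is a transfer from a product $H\times H'$, with $H$ of type (I) and a fixed representation of $H'$.

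\subsection{Outline of paper}
Section 2 fixes normalisations, lists the two properties of the eigenvariety that we use and proves an interpolation statement. Section 3 recalls the classical transfers and chooses an elliptic curve. The families are built in Section 4. In Section 5 we prove the criterion and deduce the two theorems.

\subsection{Notation}
We fix an isomorphism $\C\cong\Qbar_p$ and regard number fields as subfields of both. We write $G_L$ for the absolute Galois group of $L$, $c$ for complex conjugation and $\cyc$ for the cyclotomic character. Frobenius elements are arithmetic. Rigid spaces are defined over a finite extension $E/\Q_p$, which we enlarge when necessary. A finite multiset in $\C^*$ is called \emph{symmetric} if it is stable under $\beta\mapsto\mu/\beta$ for some $\mu\in\C^*$.

\section{Preliminaries on automorphic representations and eigenvarieties}

\subsection{Exponents and Hecke polynomials}
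Let $L$ be either $\Q$ or a CM field which is Galois over $\Q$, and assume that $p$ splits completely in $L$. Then $L\subset\Q_p$. The embeddings of $L$ are the elements $\tau\in\Gal(L/\Q)$, and each of them determines a prime $v_\tau$ above $p$.

Let $\sigma$ be a cuspidal automorphic representation of $\GL_m(\A_L)$, not necessarily unitary. In the coordinate given by $\tau$, the restriction to $\C^*$ of its archimedean parameter is a sum of $m$ characters $z^a\bar z^b$. We call the numbers $a$ the \emph{exponents} of $\sigma$ at $\tau$. We say that $\sigma$ is \emph{regular} if for every $\tau$ they are distinct integers, and then we write them as $a_{\tau,1}>\dots>a_{\tau,m}$. Equivalently, $\sigma\otimes|\det|^{(1-m)/2}$ is regular algebraic in the sense of \cite{Clozel}.

If $\sigma$ is unramified at $\fl$ with Satake parameters $\beta_j$, its \emph{Hecke polynomial} is $P_\fl(\sigma,T)=\prod_j(1-\beta_jT)$. For regular $\sigma$ the coefficients of these polynomials generate a number field \cite[Th.\ 3.13]{Clozel}. For example, $|\cdot|^a$ has exponent $a$ and Satake parameter $\mathrm{N}\fl^{-a}$. A newform $f$ of weight $k\geq2$ gives a representation $\pi_f$ with $L(\pi_f,s)=L(f,s)$ and exponents $0,1-k$.

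\begin{defn}
A regular $\sigma$ is \emph{ordinary} if for every $\tau$ it is unramified at $v_\tau$ and its Satake parameters $\beta_{\tau,j}$ at $v_\tau$ can be ordered so that all $p^{a_{\tau,j}}\beta_{\tau,j}$ are $p$-adic units.
\end{defn}
We always use this ordering, and we omit $\tau$ when $L=\Q$.

\subsection{The eigenvariety}
Let $K^p\subset\GL_N(\A_f^p)$ be a tame level with $-1\notin K^p$, and let $S\ni p$ be a finite set of primes outside which $K^p$ is maximal. Let $\cH$ be the polynomial algebra over $E$ in the usual operators $T_{\ell,1},\dots,T_{\ell,N}$ for $\ell\notin S$ and the normalised Iwahori operators $U_1,\dots,U_N$ at $p$, with the $T_{\ell,N}$ and $U_N$ inverted. Put $U=U_1\cdots U_{N-1}$ and
\[
P_\ell(T)=1+\sum_{i=1}^N(-1)^i\ell^{-i(2N-i-1)/2}\,T_{\ell,i}\,T^i\in\cH[T].
\]
On the spherical vector of $\Pi\otimes|\det|^{(1-N)/2}$ this polynomial specialises to $P_\ell(\Pi,T)$.

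Let $\cW=\Hom((\Z_p^*)^N,\mathbb{G}_m)$ and let $\cE$ be the eigenvariety of tame level $K^p$ constructed from overconvergent cohomology in \cite{Hansen}. It is separated and comes with maps $\omega:\cE\to\cW$ and $\psi:\cH\to\cO(\cE)$. We normalise the Hecke action as in \cite{BGW}, and translate the weight by $(N-1,\dots,1,0)$ so that it records exponents instead of highest weights. We use only the following two properties.

\begin{enumerate}[(E1)]
\item The map $\nu=(\omega,\psi(U)^{-1}):\cE\to\cW\times\A^1$ is finite. For every affinoid open $V\subset\cW\times\A^1$, the $\cO(V)$-algebra $\cO(\nu^{-1}V)$ is generated by $\psi(\cH)$.
\item Let $\Pi$ be an ordinary cuspidal representation of $\GL_N(\A_\Q)$ with a non-zero $K^p$-fixed vector. Then $\cE$ has a point of weight $(t^{a_1},\dots,t^{a_N})$ at which $P_\ell(T)$ takes the value $P_\ell(\Pi,T)$ and $U_r$ takes the value $\prod_{s\leq r}p^{a_s}\beta_s$.
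\end{enumerate}

Property (E1) is part of the construction \cite[\S4.2]{Hansen}. For (E2), the representation $\Pi\otimes|\det|^{(1-N)/2}$ contributes to cohomology by \cite[Lemme 3.14]{Clozel}. As $\Pi_p$ is generic and unramified, every ordering of its Satake parameters gives an eigensystem on the Iwahori invariants. The one in (E2) has slope zero, so it lies on $\cE$ by the control theorem \cite[\S\S3.2, 4.3]{Hansen}.

\begin{defn}
A point of $\cE$ is \emph{classical} if its Hecke polynomials are those of a regular cuspidal $\Pi$, and its weight is $(t^{a_1},\dots,t^{a_N})$ up to a character of finite order, where $a_1>\dots>a_N$ are the exponents of $\Pi$. A \emph{classical family} is an irreducible analytic subset of $\cE$ in which the classical points are Zariski-dense.
\end{defn}

A family is \emph{ordinary} if $\psi(U)$ is a $p$-adic unit at all its points, and \emph{non-trivial} if it does not consist of twists of a single point.

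\subsection{Interpolation}
The idea of extending a map from a dense set of classical points is due to Chenevier \cite{Chenevier}. Versions for a pair of eigenvarieties can be found in \cite[\S7.2]{BC}, \cite{Ludwig} and \cite[\S5]{Hansen}. Our source will not be given as an eigenvariety, so we include a proof.

\begin{prop}\label{interpolation}
Let $X$ be a reduced irreducible rigid space, $\omega_X:X\to\cW$ a finite morphism and $\psi_X:\cH\to\cO(X)$ a homomorphism with $\psi_X(U)$ invertible. Let $Z\subset X(\Qbar_p)$ be Zariski-dense. Assume that at each $z\in Z$ the values of $\omega_X$ and $\psi_X$ are the weight and the eigensystem of a classical point of $\cE$. Then there is a finite morphism $\zeta:X\to\cE$ with $\omega\circ\zeta=\omega_X$ and $\zeta^*\circ\psi=\psi_X$. Its image is a classical family of dimension $\dim X$.
\end{prop}
\begin{proof}
Map $X$ to $\cW\times\A^1$ by $(\omega_X,\psi_X(U)^{-1})$. Let $Y\subset X\times_{\cW\times\A^1}\cE$ be the closed subspace defined by the functions $\psi_X(h)\otimes1-1\otimes\psi(h)$ for $h\in\cH$. It is finite over $X$.

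Let $\operatorname{Sp}B\subset X$ be an affinoid open which maps into an affinoid open $V\subset\cW\times\A^1$. By (E1) the $B$-algebra $B\otimes_{\cO(V)}\cO(\nu^{-1}V)$ is generated by the elements $1\otimes\psi(h)$. On $Y$ these agree with elements of $B$. Hence $Y\to X$ is a closed immersion. Its image contains $Z$ and $X$ is reduced, so it is an isomorphism.

Let $\zeta$ be the composite $X\cong Y\to\cE$. It is finite because $\omega_X$ is finite and $\omega$ is separated. Therefore $\zeta(X)$ is an irreducible analytic subset of dimension $\dim X$, and $\zeta(Z)$ is Zariski-dense in it.
\end{proof}

\section{Classical functoriality and modularity}

\subsection{Two transfers}
We need the following results with their local compatibility at every place.

\begin{thm}[{\cite[Ch.\ 3, \S6]{AC}, \cite{He01}, \cite{He12}}]\label{AI}
Let $L/\Q$ be cyclic and let $\sigma$ be a cuspidal representation of $\GL_m(\A_L)$ whose Galois conjugates are pairwise non-isomorphic. There is a cuspidal representation $\AI(\sigma)$ of $\GL_{m[L:\Q]}(\A_\Q)$ whose parameter at any place $u$ is the sum, over $v\mid u$, of the inductions of the parameters of the $\sigma_v$.
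\end{thm}

In particular the exponents of $\AI(\sigma)$ are those of $\sigma$ at all embeddings taken together. If $L$ and $\sigma$ are unramified above $\ell$ and $f_\fl$ denotes the residue degree, then
\[
P_\ell(\AI(\sigma),T)=\prod_{\fl\mid\ell}P_\fl(\sigma,T^{f_\fl}).
\]

\begin{thm}[\cite{KS}, \cite{RW}]\label{tensor}
Let $\pi'$ and $\pi$ be cuspidal representations of $\GL_2(\A_\Q)$ and $\GL_3(\A_\Q)$. There is an automorphic representation $\pi'\boxtimes\pi$ of $\GL_6(\A_\Q)$ whose parameter at every place is the tensor product of those of $\pi'$ and $\pi$. It is cuspidal if $\pi'$ is not dihedral and $\pi$ is not a twist of the adjoint lift of $\pi'$.
\end{thm}

\subsection{An elliptic curve over a CM field}

\begin{lem}\label{field}
For every $d\geq1$ there is a CM field $L$, cyclic of degree $2d$ over $\Q$, in which $p$ splits completely and $5$ is unramified.
\end{lem}
\begin{proof}
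Choose a prime $r\nmid 10dp$ that splits completely in $\Q(\mu_{4d},p^{1/2d})$. A Dirichlet character modulo $r$ of order $2d$ is even and trivial at $p$. Multiply it by the character of an imaginary quadratic field in which $p$ splits and $5$ and $r$ are unramified. The product is odd of order $2d$, and it cuts out a field as required.
\end{proof}

\begin{lem}\label{curve}
Let $L$ be as in Lemma \ref{field}, let $q\nmid 6p$ be a prime that splits completely in $L$, and let $\fq\mid q$. There is an elliptic curve $A/L$ such that
\begin{enumerate}[(i)]
\item $A$ has multiplicative reduction at $\fq$ and good reduction at the other primes above $q$,
\item there is an ordinary cuspidal representation $\sigma_A$ of $\GL_2(\A_L)$, with exponents $0,-1$ at every embedding, such that
\[
P_\fl(\sigma_A,T)=1-a_\fl(A)T+\mathrm{N}\fl\,T^2
\]
at every prime $\fl$ of good reduction.
\end{enumerate}
\end{lem}
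\begin{proof}
Caraiani and Newton \cite[Theorem 1.2]{CN}, extending \cite{AKT}, prove that over a CM field which is Galois over $\Q$ and does not contain $\mu_5$, the Weierstrass equations that define modular elliptic curves have density one when ordered by height. Condition (i), together with good ordinary reduction above $p$, is a non-empty open condition at finitely many primes. It therefore holds on a set of positive density, and we can choose a modular $A$ that satisfies it.

As $j(A)$ is not integral, $A$ has no complex multiplication. So modularity gives a cuspidal $\sigma_A$ with the stated exponents and with the stated Hecke polynomials at almost all primes. At any prime of good reduction, the semisimplified parameter of $\sigma_A$ agrees with that of $A$ by \cite{Varma}. Its two Frobenius eigenvalues have the same complex absolute value, which forces the monodromy operator to vanish. Thus $\sigma_A$ is unramified there. It is ordinary because $A$ is ordinary above $p$.
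\end{proof}

Condition (i) makes the conjugates of $A$ independent, in the following sense.

\begin{lem}\label{independent}
Let $J\subset G_L$ be the closed normal subgroup generated by the inertia groups above $\fq$.
\begin{enumerate}[(i)]
\item For $\gamma\in G_\Q\setminus G_L$, the group $\gamma J\gamma^{-1}$ acts trivially on $A[n]$ whenever $q\nmid n$.
\item The image of $J$ in $\GL(V_pA)$ has Zariski closure $\SL_2$.
\item If all prime factors of $n$ are sufficiently large, the image of $J$ in $\GL(A[n])$ is $\SL_2(\Z/n\Z)$.
\end{enumerate}
\end{lem}
\begin{proof}
The group in (i) is generated by the inertia groups above $\gamma\fq\neq\fq$, where $A$ has good reduction. By the theory of the Tate curve, inertia at $\fq$ acts unipotently and non-trivially on $V_pA$. If $n$ is prime to $q$ and to the valuation of $j(A)$ at $\fq$, it acts on $A[n]$ through the group generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in a suitable basis. The image of $G_L$ is open in $\GL_2(\widehat\Z)$ by \cite{Serre}. Taking normal closures gives (ii) and (iii).
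\end{proof}

\section{Two constructions of classical families}

\subsection{A family of characters}\label{characters}
Let $L$ be as in Lemma \ref{field}. Number its embeddings $\tau_1,\dots,\tau_{2d}$ so that $\tau_{2d+1-i}=c\tau_i$. Let $h$ be the class number of $L$ and put $e=2(p-1)h$. For a fractional ideal $\fa$ choose a generator $\alpha$ of $\fa^h$, and set
\[
\varphi_0(\fa)=\mathrm{N}\fa^{-e},\qquad
\varphi_i(\fa)=\left(\frac{c\tau_i(\alpha)}{\tau_i(\alpha)}\right)^{2(p-1)}\quad(1\leq i\leq d).
\]
This does not depend on $\alpha$. Indeed, the quotient of a unit by its complex conjugate is a root of unity in $L\subset\Q_p$, so its order divides $2(p-1)$.

The $\varphi_i$ are everywhere unramified algebraic Hecke characters. Write $e_{i,\tau}$ for the exponent of $\varphi_i$ at $\tau$. Then $e_{0,\tau}=e$ for all $\tau$. For $i\geq1$ the exponent is $e$ at $\tau_i$, $-e$ at $c\tau_i$ and $0$ elsewhere.

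Let $\Delta\cong\Z_p$ be the group of $2(p-1)$-th powers in $\Z_p^*$. The formulas show that the numbers
\[
u_i(\fl)=\varphi_i(\fl)\quad(\fl\nmid p),\qquad u_i(v_\tau)=p^{e_{i,\tau}}\varphi_i(v_\tau)
\]
lie in $\Delta$. Let $X=\Hom(\Delta^{d+1},\mathbb{G}_m)$, an open polydisc of dimension $d+1$. For a point $\kappa=(\kappa_0,\dots,\kappa_d)$ of $X$, any prime $\fl$ of $L$ and $t\in\Z_p^*$ we put
\[
\chi_\kappa(\fl)=\prod_{i=0}^d\kappa_i(u_i(\fl)),\qquad
\kappa_\tau(t)=\prod_{i=0}^d\kappa_i(t^{e_{i,\tau}}).
\]
These are invertible analytic functions of $\kappa$.

By class field theory, $\varphi_i$ gives a character $G_L\to\Delta$ which is unramified outside $p$ and sends $\Frob_\fl$ to $\varphi_i(\fl)$. On inertia at $v_\tau$ it is $\cyc^{-e_{i,\tau}}$. We may therefore also regard $\chi_\kappa$ as a character of $G_L$, unramified outside $p$, with
\begin{equation}\label{inertia}
\chi_\kappa|_{I_{v_\tau}}=\kappa_\tau^{-1}\circ\cyc.
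\end{equation}

\subsection{Induced families}

\begin{prop}\label{induced}
Let $\sigma$ be an ordinary cuspidal representation of $\GL_m(\A_L)$ and let $N=2dm$. For a suitable tame level there is a finite morphism $\zeta:X\to\cE$ whose image $\cC_\sigma$ is an ordinary classical family of dimension $d+1$. The Hecke polynomials of $\zeta(\kappa)$ are
\begin{equation}\label{hecke}
\prod_{\fl\mid\ell}P_\fl\big(\sigma,\chi_\kappa(\fl)T^{f_\fl}\big).
\end{equation}
Its weight consists of the characters $t^{a_{\tau,j}}\kappa_\tau(t)$, with the pairs $(\tau,j)$ in the order
\[
(\tau_1,1),\dots,(\tau_1,m),(\tau_2,1),\dots,(\tau_{2d},m).
\]
\end{prop}
\begin{proof}
We identify $n\in\Z^{d+1}$ with the point $\kappa_i(t)=t^{n_i}$ of $X$ and put $\varphi^n=\prod_i\varphi_i^{n_i}$. For $1\leq i\leq d$, this character has exponent $e(n_0+n_i)$ at $\tau_i$ and $e(n_0-n_i)$ at $c\tau_i$. Let $C$ be the largest difference between two of the $a_{\tau,j}$ and set
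\[
Z=\{n\in\Z^{d+1}: n_i-n_{i+1}>C\text{ for }1\leq i<d,\ n_d>C\}.
\]
This set is $p$-adically dense in $\Z_p^{d+1}$, and hence Zariski-dense in $X$.

For $n\in Z$ the $N$ exponents of $\sigma\otimes\varphi^n$ decrease strictly in the given order. In particular its Galois conjugates are pairwise non-isomorphic. By Theorem \ref{AI} the representation $\Pi_n=\AI(\sigma\otimes\varphi^n)$ is cuspidal, regular and unramified at $p$. Since $\varphi^n$ is unramified, the conductor of $\Pi_n$ does not depend on $n$. We can therefore choose one tame level $K^p$ under which all $\Pi_n$ have fixed vectors. We include in $S$ all primes above which $L$ or $\sigma$ ramifies.

If $(\tau,j)$ is the $s$-th pair, define a function on $X$ by
\[
\theta_s(\kappa)=p^{a_{\tau,j}}\beta_{\tau,j}\,\chi_\kappa(v_\tau).
\]
Its values are $p$-adic units. At $n\in Z$ it equals $p^{a}\beta$, where $a$ is the $s$-th exponent of $\Pi_n$ and $\beta=\beta_{\tau,j}\varphi^n(v_\tau)$. As $s$ varies, $\beta$ runs through the Satake parameters of $\Pi_n$ at $p$. So $\Pi_n$ is ordinary.

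Define $\psi_X$ by sending $U_r$ to $\theta_1\cdots\theta_r$ and $P_\ell(T)$ to (\ref{hecke}), and define $\omega_X$ as in the statement. Up to a translation, $\omega_X$ is induced by a homomorphism $(\Z_p^*)^N\to\Delta^{d+1}$. This homomorphism has open image, because the $d+1$ vectors $(e_{i,\tau})_\tau$ are linearly independent. Hence $\omega_X$ is finite. By (E2) the hypothesis of Proposition \ref{interpolation} holds on $Z$, and the result follows.
\end{proof}

The case $m=1$ already shows that classical families need not be essentially self-dual. By the purity lemma \cite[Lemme 4.9]{Clozel}, a classical family has dimension at most $N/2+1$ when $N$ is even.

\begin{prop}\label{maximal}
For every $p$ and every even $N\geq4$ there is a classical family of dimension $N/2+1$ in which no classical point is essentially self-dual.
\end{prop}
\begin{proof}
Take $d=N/2$ and a prime $q\neq p$ that splits completely in $L(\mu_3)$. By the Grunwald--Wang theorem there is a cubic Hecke character $\sigma$ of $L$ which is unramified above $p$ and ramified at exactly one prime above $q$. The Hecke polynomials of $\zeta(\kappa)\in\cC_\sigma$ are those of the semisimple representation $\rho=\Ind_{G_L}^{G_\Q}(\sigma\chi_\kappa)$.

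If this point is classical and essentially self-dual, then $\rho\cong\rho^\vee\otimes\mu$ for a character $\mu$, by the Chebotarev density theorem. On inertia at $q$ we have $\rho\cong\eta\oplus1^{\oplus(N-1)}$ with $\eta$ of order $3$. Comparing multiplicities shows that $\mu$ is unramified at $q$. Then $\eta=\eta^{-1}$, a contradiction.
\end{proof}

These families are transfers from a torus, which is of type (I). For the counterexample we will take $\sigma=\sigma_A$.

\subsection{Tensor product families}\label{hida}
Let $p$ be odd. By a \emph{Hida family} we mean a reduced irreducible component $Y$ of the ordinary cuspidal eigencurve of some tame level $N_0$. Let $\epsilon$ be its tame character, $\kappa:\Z_p^*\to\cO(Y)^*$ its weight and $\alpha\in\cO(Y)^*$ its $U_p$-eigenvalue. We use the following facts (see \cite{Hida} and \cite{Wiles}).
\begin{itemize}
\item $Y$ is finite and surjective over a component of $\Hom(\Z_p^*,\mathbb{G}_m)$.
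\item If $\kappa_y(t)=t^k$ up to a character of finite order and $k\geq2$, then $y$ is attached to a newform $f_y$ of weight $k$.
\item If $\kappa_y(t)=t^k$ and $k\geq3$, then the level of $f_y$ divides $N_0$, and its Satake parameters at $p$ are the unit $\alpha(y)$ and $\epsilon(p)p^{k-1}\alpha(y)^{-1}$.
\end{itemize}
We assume that no $f_y$ has complex multiplication. This holds, for instance, for the family through an elliptic curve over $\Q$ with good ordinary reduction at $p$ and multiplicative reduction at another prime.

\begin{prop}\label{product}
Let $\pi$ be an ordinary cuspidal representation of $\GL_3(\A_\Q)$ which is not essentially self-dual. For $N=6$ and a suitable tame level there is a finite morphism $Y\to\cE$ whose image $\cC_{\pi,Y}$ is a non-trivial ordinary classical family. Every classical point of $\cC_{\pi,Y}$ has the Hecke polynomials of $\pi_{f_y}\boxtimes\pi$ for some $y$.
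\end{prop}
\begin{proof}
Let $b_1>b_2>b_3$ be the exponents of $\pi$ and $\beta_1,\beta_2,\beta_3$ its Satake parameters at $p$. Put
\[
\omega_Y=\big(t^{b_1},t^{b_2},t^{b_3},\ t^{b_1+1}\kappa^{-1},t^{b_2+1}\kappa^{-1},t^{b_3+1}\kappa^{-1}\big).
\]
This is a finite map to $\cW$. For $j=1,2,3$ set
\[
\theta_j=p^{b_j}\beta_j\,\alpha,\qquad\theta_{3+j}=p^{b_j}\beta_j\,\epsilon(p)\alpha^{-1}.
\]
Let $\psi_Y$ send $U_r$ to $\theta_1\cdots\theta_r$. Let it send $P_\ell(T)$ to the polynomial whose reciprocal roots are the products of those of $P_\ell(\pi,T)$ with those of the Hecke polynomial of $Y$. Its coefficients lie in $\cO(Y)$.

The set $Z$ of points of weight $t^k$ with $k-1>b_1-b_3$ is Zariski-dense in $Y$. For $y\in Z$ the representation $\pi_{f_y}\boxtimes\pi$ is regular and ordinary. It is cuspidal by Theorem \ref{tensor}, since twists of adjoint lifts are essentially self-dual. Its conductor is prime to $p$ and is bounded in terms of $N_0$ and $\pi$. So (E2) and Proposition \ref{interpolation} apply for a suitable tame level.

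The family is non-trivial because the quotient of the first and last components of $\omega_Y$ is not constant. If $y$ maps to a classical point, then $\kappa_y(t)=t^k$ up to finite order, with $k-1>b_1-b_3$. This gives the last assertion.
\end{proof}

\section{Transfers from groups with discrete series}

\subsection{Definition}
A connected reductive group $H/\Q$ is of type (I) precisely when its adjoint group has an anisotropic maximal torus over $\R$. There is no condition on the centre, so all tori are included.

\begin{defn}\label{typeI}
A point $x\in\cE(\Qbar_p)$ \emph{comes from a group of type} \textup{(I)} if there exist a group $H$ of type \textup{(I)}, a finite Galois extension $M/\Q$ that splits $H$, an algebraic representation
\[
\xi:{}^LH=\widehat H\rtimes\Gal(M/\Q)\longrightarrow\GL_N
\]
over $\C$, and for almost all $\ell$ an element $t_\ell\in\widehat H(\C)\rtimes\Frob_\ell$, such that
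\begin{enumerate}[(i)]
\item $\det(1-T\xi(t_\ell))=P_\ell(x,T)$, and
\item for every algebraic representation $\xi'$ of ${}^LH$, the traces of the $\xi'(t_\ell)$ generate a number field.
\end{enumerate}
\end{defn}

\begin{rem}
Condition (ii) holds for the Satake parameters of any $L$-arithmetic automorphic representation in the sense of \cite{BG}. The classical points of an eigenvariety for $H$ occur in the cohomology of algebraic local systems and so are $C$-arithmetic. They become $L$-arithmetic after pulling back to a central extension of $H$ by $\mathbb{G}_m$ and twisting \cite[\S5]{BG}. A transfer that involves auxiliary algebraic Hecke characters is covered by multiplying $H$ by a torus. Neither operation changes the adjoint group. We do not require the $t_\ell$ to be automorphic, which only strengthens the negative results below.
\end{rem}

\subsection{A criterion}
Write $R_\ell$ for the multiset of reciprocal roots of $P_\ell(x,T)$.

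\begin{prop}\label{criterion}
Let $L/\Q$ be a finite abelian extension with maximal totally real subfield $L^+$. Assume that the following hold for every finite Galois extension $M/\Q$ containing $L$ and every number field $F$.
\begin{enumerate}[(a)]
\item For each $g\in\Gal(M/L)$ there are infinitely many $\ell$ with $\Frob_\ell$ conjugate to $g$ such that no quotient of two elements of $R_\ell$ is a root of unity of order $2,\dots,N$.
\item There are infinitely many $\ell$, split completely in $M$, such that every symmetric submultiset of $R_\ell$ has fewer than $N/[L^+:\Q]$ elements.
\item There are infinitely many $\ell$ such that $P_\ell(x,T)$ is not a product of two non-constant polynomials in $F[T]$.
\end{enumerate}
Then $x$ does not come from a group of type \textup{(I)} and is not potentially self-dual.
\end{prop}
\begin{proof}
The second conclusion is immediate from (b). Suppose that $H,M,\xi,t_\ell$ are as in Definition \ref{typeI}. If $\xi$ were a direct sum of two non-zero representations, then (ii), applied to their exterior powers, would factor almost all $P_\ell(x,T)$ over one number field. So $\xi$ is irreducible by (c).

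Enlarge $M$ so that it contains $L$. Decompose the space of $\xi$ into its $\widehat H$-isotypic components $V_i$, $i\in I$. By irreducibility $\Gal(M/\Q)$ acts transitively on $I$. Suppose that some $g\in\Gal(M/L)$ has an orbit of length $s\geq2$. If $\Frob_\ell$ is conjugate to $g$, then $\xi(t_\ell)$ permutes $s$ of the $V_i$ cyclically. Its eigenvalues on their sum are then stable under multiplication by $s$-th roots of unity, which contradicts (a).

Hence the action on $I$ factors through the abelian group $\Gal(L/\Q)$. The orbits of $c$ are permuted transitively by $\Gal(L^+/\Q)$. So for any $i\in I$ the space $V=V_i+V_{ci}$ has dimension at least $N/[L^+:\Q]$.

We now use that $H$ is of type (I). Complex conjugation acts by $-1$ on the roots of an anisotropic maximal torus over $\R$. Its action on the simple roots and coroots is therefore $-w_0$, where $w_0$ is the longest element of the Weyl group. If $\lambda$ is a highest weight of $\widehat H$, then $c\lambda$ and $-w_0\lambda$ have the same pairing with every coroot of $\widehat H$, so they differ by a character of $\widehat H$. As $V_i$ and $V_{ci}$ have the same dimension, it follows that $V_{ci}\cong V_i^\vee\otimes\mu$ for a character $\mu$ of $\widehat H$. Whether or not $ci=i$, we obtain
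\[
V\cong V^\vee\otimes\mu
\]
as representations of $\widehat H$. If $\ell$ splits completely in $M$ then $t_\ell\in\widehat H(\C)$, and its eigenvalues on $V$ form a symmetric submultiset of $R_\ell$. This contradicts (b).
\end{proof}

We will check (a) and (b) by means of the following form of the Chebotarev density theorem. Let $\rho$ be a finitely ramified $r$-adic representation of $G_\Q$, let $\gamma\in G_\Q$, and let $\Omega$ be a Zariski-open set of matrices which is stable under conjugation. If $\Omega$ meets the Zariski closure of $\rho(\gamma G_M)$, then there are infinitely many $\ell$ such that $\Frob_\ell$ is conjugate to $\gamma$ in $\Gal(M/\Q)$ and $\rho(\Frob_\ell)\in\Omega$.

\subsection{The counterexample for $N$ divisible by four}

\begin{thm}\label{main}
Let $p$ be any prime and $N=4d$. Let $L$ and $A$ be as in Lemmas \ref{field} and \ref{curve}. Then $\cC_{\sigma_A}$ is an ordinary classical family for $\GL_N/\Q$ of dimension $d+1$. None of its classical points comes from a group of type \textup{(I)} or is potentially self-dual.
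\end{thm}
\begin{proof}
The first statement is Proposition \ref{induced}. Let $x=\zeta(\kappa)$ be classical. From the description of the weight, $\kappa_\tau(t)=t^{k_\tau}$ up to finite order, with pairwise distinct integers $k_\tau$. By (\ref{hecke}) we have $P_\ell(x,T)=\det(1-T\rho(\Frob_\ell))$ for almost all $\ell$, where
\[
\rho=\Ind_{G_L}^{G_\Q}(V_pA\otimes\chi_\kappa).
\]
We verify the hypotheses of Proposition \ref{criterion}. Here $N/[L^+:\Q]=4$.

On $G_L$ the representation $\rho$ is the sum of $2d$ blocks of dimension two, namely the conjugates of $V_pA\otimes\chi_\kappa$. The character $\chi_\kappa$ is trivial on all conjugates of $J$. By Lemma \ref{independent}(i) and (ii), the Zariski closure of $\rho(G_L)$ therefore contains $\SL_2^{2d}$. This group is connected, so it also lies in the Zariski closure of $\rho(G_M)$.

Let $\gamma\in G_L$ and write $y_1^2,\dots,y_{2d}^2$ for the determinants of the blocks of $\rho(\gamma)$. It follows that the Zariski closure of $\rho(\gamma G_M)$ contains elements with eigenvalues
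\begin{equation}\label{generic}
y_1z_1,\ y_1z_1^{-1},\ \dots,\ y_{2d}z_{2d},\ y_{2d}z_{2d}^{-1}
\end{equation}
for arbitrary non-zero $z_1,\dots,z_{2d}$.

\emph{Condition} (a). The quotient of any two different entries of (\ref{generic}) is a non-constant function of the $z_i$. For general $z_i$ none of these quotients is a root of unity of order at most $N$. We apply this to a lift $\gamma$ of $g$.

\emph{Condition} (b). The determinants of the blocks are the products of $\cyc$ with the conjugates of $\chi_\kappa^2$. Since the $k_\tau$ are distinct, (\ref{inertia}) shows that the quotient of any two of them has infinite order. A profinite group is not a finite union of closed subgroups of infinite index. So there is $\gamma\in G_M$ for which the $y_i^2$ are pairwise distinct.

Consider the products of unordered pairs of entries of (\ref{generic}), with repetition allowed. The constant ones are the $y_i^2$, and the others involve pairwise different monomials in the $z_i$. For general $z_i$ all these products are therefore distinct. Hence there are infinitely many $\ell$, split completely in $M$, such that $\operatorname{Sym}^2\rho(\Frob_\ell)$ has distinct eigenvalues. For such $\ell$ a given $\mu$ is the product of at most one pair from $R_\ell$. So a symmetric submultiset of $R_\ell$ has at most two elements.

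\emph{Condition} (c). Write $\kappa_{\tau_1}\kappa_{c\tau_1}(t)=t^w\epsilon(t)$, with $w\in\Z$ and $\epsilon$ of finite order. This character is $\kappa_0(t^{2e})$. We may enlarge $F$ so that it contains $\mu_{4d}$ and square roots of all values of $\epsilon$.

Let $\ell$ be a large prime which is inert in $L$, and put $\fl=\ell\cO_L$. Then $\varphi_i(\fl)=1$ for $i\geq1$ and $\varphi_0(\fl)=\ell^{-2de}$. Thus
\[
P_\ell(x,T)=(1-y\alpha T^{2d})(1-y\alpha'T^{2d}),\qquad y=(\ell^w\epsilon(\ell))^{-d}\in F,
\]
where $\alpha,\alpha'$ are the Frobenius eigenvalues of $A$ at $\fl$. We will choose $\ell$ so that this polynomial is irreducible over $F$.

Take two large primes $r\neq r'$ that split completely in $F$, and put $n=rr'$. Choose $\gamma_0\in G_\Q$ which fixes $\mu_n$ and generates $\Gal(L/\Q)$. For $\delta\in J$ we have
\[
(\delta\gamma_0)^{2d}=\delta\cdot(\gamma_0\delta\gamma_0^{-1})\cdots(\gamma_0^{2d-1}\delta\gamma_0^{1-2d})\cdot\gamma_0^{2d}.
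\]
By Lemma \ref{independent}(i) this acts on $A[n]$ in the same way as $\delta\gamma_0^{2d}$. The action of $\gamma_0^{2d}$ has determinant one, so by Lemma \ref{independent}(iii) we obtain every element of $\SL_2(\Z/n\Z)$ in this way. Note also that $\delta\gamma_0$ fixes $\mu_n$. By the Chebotarev density theorem there are infinitely many $\ell\equiv1\bmod n$, inert in $L$, such that
\begin{itemize}
\item $\Frob_\fl$ has irreducible characteristic polynomial on $A[r]$, and
\item $\Frob_\fl$ has eigenvalues $z,z^{-1}$ on $A[r']$, where $z$ is a primitive root modulo $r'$.
\end{itemize}

As $F$ embeds in $\Q_r$, the first property gives $\alpha\notin F$. By the second property and Hensel's lemma there is an embedding $F(\alpha)\hookrightarrow\Q_{r'}$ under which $\alpha$ reduces to $z$. The reduction of $y$ is a $2d$-th power, and $2d$ divides $r'-1$. So for every prime $s\mid 2d$ the element $y\alpha$ is not an $s$-th power in $F(\alpha)$.

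Since $\mu_{2d}\subset F$, Kummer theory shows that $T^{2d}-y\alpha$ is irreducible over $F(\alpha)$. A root of this polynomial generates over $F$ a field that contains $\alpha$, and so it has degree $4d$ over $F$. It is a reciprocal root of $P_\ell(x,T)$, which is therefore irreducible over $F$.
\end{proof}

\subsection{A primitive counterexample}
Let $\pi$ and $Y$ be as in Proposition \ref{product}. For a prime $r\neq p$ and an embedding of the Hecke field of $\pi$ in $\Qbar_r$, there is a semisimple representation $\rho_\pi:G_\Q\to\GL_3(\Qbar_r)$ with the following property \cite{HLTT}. At every $\ell\neq r$ where $\pi$ is unramified, $\rho_\pi$ is unramified and $\det(1-T\rho_\pi(\Frob_\ell))=P_\ell(\pi,T)$. B\"ockle and Hui \cite{BH} have shown that $\rho_\pi$ is irreducible.

\begin{lem}\label{SL3}
The Zariski closure of the image of $\rho_\pi$ contains $\SL_3$.
\end{lem}
\begin{proof}
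Let $D$ be the derived group of the identity component of this closure. By Clifford theory $D$ is trivial or irreducible. So it is $1$, $\SO_3$ or $\SL_3$.

If $D=\SO_3$, then $\rho_\pi$ is the twist of an $\SO_3$-valued representation by a character $\eta$ with $\eta^3=\det\rho_\pi$. Purity gives $b_1+b_2+b_3=3b_2$, so $\eta\cyc^{b_2}$ has finite order. Thus $\eta$ comes from a Hecke character. Strong multiplicity one then gives $\pi\cong\pi^\vee\otimes\eta^2$, which we have excluded.

If $D=1$, then $\rho_\pi$ is either scalar on an open subgroup or induced from a character $\eta$ of a cubic field. Consider the second case. A semisimple abelian $r$-adic representation whose Frobenius polynomials are defined over a number field is locally algebraic \cite{He82}. Applying this to $\rho_\pi$ on an open subgroup shows that $\eta$ comes from an algebraic Hecke character. A cubic field has a real place, so $\eta$ is a power of $\cyc$ up to finite order. In both cases, then, $\rho_\pi$ has finite projective image. This is impossible, because the eigenvalues of $\rho_\pi(\Frob_p)$ are algebraic numbers with the distinct $p$-adic valuations $-b_1,-b_2,-b_3$.
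\end{proof}

\begin{thm}\label{six}
No classical point of the family $\cC_{\pi,Y}$ comes from a group of type \textup{(I)} or is potentially self-dual. For $r\neq p$, the $r$-adic Galois representations of these points are irreducible on every open subgroup of $G_\Q$.
\end{thm}
\begin{proof}
By Proposition \ref{product}, a classical point $x$ has the Hecke polynomials of $\rho_f\otimes\rho_\pi$ for a newform $f$ of weight at least two without complex multiplication. The Zariski closure of the image of $\rho_f$ contains $\SL_2$ by \cite{Ribet}. By Lemma \ref{SL3} and Goursat's lemma, the Zariski closure of the image of any open subgroup under $(\rho_f,\rho_\pi)$ contains $\SL_2\times\SL_3$. This proves the last assertion. For the first we apply Proposition \ref{criterion} with $L=\Q$.

The six weights of $\SL_2\times\SL_3$ on the tensor product are distinct. As in the proof of Theorem \ref{main}, this gives (a).

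A multiset $\{\beta_1,\dots,\beta_6\}$ is symmetric if and only if $\beta_i\beta_{w(i)}$ is independent of $i$ for some permutation $w$. This is a closed condition. If it held on a maximal torus of $\SL_2\times\SL_3$, then a single $w$ would work on the whole torus. The set of six weights would be stable under $\lambda\mapsto\mu-\lambda$ for some $\mu$, and summing the weights gives $\mu=0$. But the tensor product of the two standard representations is not self-dual. This gives (b).

For (c) we may assume that $F$ contains the Hecke fields of $f$ and $\pi$. Choose $r\neq p$ and an embedding $F\hookrightarrow\Q_r$. The $\Q_r$-spans of the images of $\rho_f$ and $\rho_\pi$ are central simple $\Q_r$-algebras $B_2$ and $B_3$, of degrees $2$ and $3$. A linear Lie algebra in characteristic zero has the same derived algebra as its algebraic hull. So the image of $(\rho_f,\rho_\pi)$ contains an open subgroup of $\SL_1(B_2)\times\SL_1(B_3)$.

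The algebra $B_i$ contains the unramified extension of $\Q_r$ of degree $i$. Choose in this extension an element $z_i\notin\Q_r$ which has norm one and is close to $1$. The product $z_2z_3$ generates the unramified extension of degree six, since neither the square nor the cube of Frobenius fixes it. Hence the characteristic polynomial of $z_2\otimes z_3$ is irreducible over $\Q_r$. Irreducibility over $\Q_r$ is an open condition. By the Chebotarev density theorem, infinitely many $P_\ell(x,T)$ are therefore irreducible over $\Q_r$, and so over $F$.
\end{proof}

\end{document}
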